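# A Short Proof of the Bisimulation Theorem for Chemical Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardelli, Tribastone, Tschaikowski and Vandin showed that two syntactic equivalences on the species of a chemical reaction network, forward and backward bisimulation, give exact reductions of its differential equations and can be computed in polynomial time. We derive their result from a single polynomial in two sets of variables. Forward bisimulation is equality of its partial derivatives in the first set, and backward bisimulation is equality of its partial derivatives in the second. Two differentiations replace the nine auxiliary results of the original proof, and no case analysis on reactions is needed. The argument allows any number of reactants. It also identifies exactly what forward bisimulation requires beyond lumpability.

## 1 Introduction

A chemical reaction network (CRN) can be read as a concurrent program whose semantics is a system of ordinary differential equations (ODEs). Biological models often have very many species, so one would like to minimize such programs as one minimizes transition systems. For this purpose Cardelli, Tribastone, Tschaikowski and Vandin [4] defined *forward bisimulation* (FB) and *backward bisimulation* (BB). Their main result, stated there as a series of theorems, has four parts.

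1. The total concentrations of the blocks of an FB satisfy a closed ODE system (Theorem 7 below).
2. A partition is a BB if and only if concentrations that start equal within its blocks stay equal (Theorems 3 and 12).
3. In both cases the reduced ODEs are those of an efficiently computable quotient CRN (Theorems 15 and 17).
4. Every partition has a coarsest refinement that is an FB, and a coarsest one that is a BB. One algorithm finds either in polynomial time (Theorem 19).

In this paper we prove all four parts from one observation. Let $F$ be the vector field of the CRN and $a(V)$ its total reaction rate at concentrations $V$, and put
$$\Phi(V,P)=a(V)+\langle P,F(V)\rangle .$$
Let $E$ be the space of vectors that are constant on each block of a given partition. Then
$$\text{FB}\iff \nabla_V\Phi\in E\ \text{ whenever } P\in E,\qquad\quad \text{BB}\iff \nabla_P\Phi\in E\ \text{ whenever } V\in E.$$
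Part 1 follows because a function with gradient in $E$ depends only on block sums. Part 2 follows because $\nabla_P\Phi=F$. Part 3 is a substitution. Part 4 follows because refining a partition enlarges $E$. Complete proofs are in the appendix, and they invoke no result of [4] or of the papers discussed next.

**Related work.** The closest idea is the Jacobian criterion for lumpability, which goes back to Li and Rabitz [10] and underlies the CLUE algorithm [12]. Eilertsen et al. [8] give a recent proof and a version for partitions. Bacci et al. [1] use the coefficient matrices of the Jacobian to treat forward equivalence by the methods for backward equivalence. Thus neither differentiation nor a duality between the two directions is new. These criteria describe lumpability, as do the forward equivalences of [6, 7], and lumpability is strictly weaker than FB. Our step is to add the term $a(V)$, after which the derivative criterion describes FB itself. We are not aware of this description in earlier work.

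The polynomial $\Phi$ has a familiar source. It is the first-order expansion in $P$ of $\sum\alpha V^\rho e^{\langle P,\pi-\rho\rangle}$. Subtracting $a(V)$ from this sum gives the Hamiltonian used for large deviations of jump processes [9].

We also borrow several techniques. The comparison of coefficients in the backward case is that of [4]. Obtaining a reduced vector field by evaluating the original one at a representative state is classical [10, 3]. Refinement by signatures is standard [2], and refinement through invariance of the spaces $E$ appears, for sets of matrices, in [11]. Faster algorithms than the one analyzed here are known [5, 7].

## 2 Background

**Notation.** Let $S$ be a finite set. Multisets over $S$ are vectors in $\mathbb N^S$, and $X\in S$ also denotes the corresponding unit vector. For $V\in\mathbb R^S$, $\rho\in\mathbb N^S$ and $H\subseteq S$ we write
$$V^\rho=\prod_{X\in S}V_X^{\rho_X}\quad(0^0=1),\qquad V_H=\sum_{X\in H}V_X .$$
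The indicator vector of $H$ is $\mathbf 1_H$.

For a partition $\mathcal H$ of $S$, let $E_{\mathcal H}\subseteq\mathbb R^S$ be the subspace of vectors that are constant on each block. If $\mathcal K$ refines $\mathcal H$, then $E_{\mathcal H}\subseteq E_{\mathcal K}$.

The *choice function* $\mu$ of $\mathcal H$ maps each element to the least member of its block, in a fixed order on $S$. We call this member the *representative*, and we extend $\mu$ linearly to $\mathbb R^S$. Thus $\mu V$ has the entry $V_H$ at the representative of each block $H$, and zeros elsewhere. Since $U_{\mu(X)}=U_X$ for $U\in E_{\mathcal H}$,
$$\langle U,\mu V\rangle=\langle U,V\rangle\quad\text{and}\quad U^{\mu\rho}=U^\rho\qquad\text{for all }U\in E_{\mathcal H}.\tag{1}$$

### 2.1 Chemical Reaction Networks

A CRN $(S,R)$ has a finite set $S$ of species and a finite set $R$ of reactions $\rho\xrightarrow{\alpha}\pi$, with $\rho,\pi\in\mathbb N^S$ and $\alpha>0$. In [4] each reaction has at most two reactants; we do not need this restriction. The mass-action ODE system is $\dot V=F(V)$, where
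$$F(V)=\sum_{\rho\xrightarrow{\alpha}\pi\in R}\alpha V^\rho(\pi-\rho).$$
In running times, arithmetic operations and comparisons cost one step, as in [4], and we assume $|R|,|S|\ge2$.

**Example 1.** Our running example has species $A,B,C,D$ and reactions
$$A+B\xrightarrow{1}C,\qquad C\xrightarrow{2}A+B,\qquad D\xrightarrow{2}A+B,\qquad A\xrightarrow{3}\emptyset,\qquad B\xrightarrow{3}\emptyset .$$

### 2.2 Fluid Lumpability

**Definition 2 (Fluid lumpability [4]).** A partition $\mathcal H$ of $S$ is *ordinarily fluid lumpable* if, for every $H\in\mathcal H$, the sum $F_H(V)$ is a polynomial in the block sums $(V_K)_{K\in\mathcal H}$. It is *exactly fluid lumpable* if $F(V)\in E_{\mathcal H}$ for all $V\in E_{\mathcal H}$.

Both conditions are polynomial identities. A polynomial that vanishes on the nonnegative orthant is zero, so it makes no difference whether $V$ ranges over nonnegative vectors or over all real ones.

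**Theorem 3.** *A partition $\mathcal H$ is exactly fluid lumpable if and only if every solution of $\dot V=F(V)$ with nonnegative $V(0)\in E_{\mathcal H}$ stays in $E_{\mathcal H}$ on its whole interval of existence.*

## 3 CRN Bisimulations

**Definition 4 (Rate polynomial).** The *rate polynomial* of $(S,R)$, in the variables $V,P\in\mathbb R^S$, is
$$\Phi(V,P)=\sum_{\rho\xrightarrow{\alpha}\pi\in R}\alpha V^\rho\bigl(1+\langle P,\pi-\rho\rangle\bigr)=a(V)+\langle P,F(V)\rangle,$$
where $a(V)=\sum_{\rho\xrightarrow{\alpha}\pi\in R}\alpha V^\rho$.

We recall the two bisimulations and express each through $\Phi$.

### 3.1 Forward CRN Bisimulation

**Definition 5 (Forward bisimulation [4]).** For $X\in S$, $\rho\in\mathbb N^S$ and $H\subseteq S$, let
$$\mathbf{crr}[X,\rho]=(\rho_X+1)\sum_{X+\rho\xrightarrow{\alpha}\pi\in R}\alpha,\qquad
\mathbf{pr}[X,\rho,H]=(\rho_X+1)\sum_{X+\rho\xrightarrow{\alpha}\pi\in R}\alpha\,\pi_H .$$
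Write $X\sim^{\mathrm f}_{\mathcal H}Y$ if $\mathbf{crr}[X,\rho]=\mathbf{crr}[Y,\rho]$ and $\mathbf{pr}[X,\rho,H]=\mathbf{pr}[Y,\rho,H]$ for all $\rho$ and all $H\in\mathcal H$. The partition $\mathcal H$ is an *FB* if this holds whenever $X$ and $Y$ share a block.

The factor $\rho_X+1$ is the one produced by differentiating $V^{X+\rho}$ with respect to $V_X$. This leads to the first of our two lemmas.

**Lemma 6.** *Let $X$ and $Y$ share a block of $\mathcal H$. Then $X\sim^{\mathrm f}_{\mathcal H}Y$ if and only if $\partial\Phi/\partial V_X=\partial\Phi/\partial V_Y$ at all $(V,P)$ with $P\in E_{\mathcal H}$.*

**Theorem 7 (Forward lumping).** *If $\mathcal H$ is an FB, then $\mu F(V)=\mu F(\mu V)$ for all $V$. In particular, $\mathcal H$ is ordinarily fluid lumpable.*

**Example 8.** In Example 1 we have $\partial\Phi/\partial V_C-\partial\Phi/\partial V_D=2(P_D-P_C)$. Hence $\{\{A\},\{B\},\{C,D\}\}$ is an FB.

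**Remark 9.** Theorem 7 has an exact converse, proved in Appendix A.1: *a partition is an FB if and only if it is ordinarily fluid lumpable and $a(V)$ is a polynomial in its block sums.* This explains the example in [4] of a lumpable partition that is not an FB. There, the reactions $X\xrightarrow{\alpha_1}Y$ and $Y\xrightarrow{\alpha_2}X$ conserve $V_X+V_Y$, but $a(V)=\alpha_1V_X+\alpha_2V_Y$ is a function of this sum only when $\alpha_1=\alpha_2$.

### 3.2 Backward CRN Bisimulation

**Definition 10 (Backward bisimulation [4]).** Group the reactant multisets $\rho$ occurring in $R$ into classes according to the value of $\mu\rho$. For such a class $\mathcal M$, let
$$\mathbf{fr}[X,\mathcal M]=\sum_{\rho\xrightarrow{\alpha}\pi\in R,\ \rho\in\mathcal M}\alpha\,(\pi_X-\rho_X).$$
Write $X\sim^{\mathrm b}_{\mathcal H}Y$ if $\mathbf{fr}[X,\mathcal M]=\mathbf{fr}[Y,\mathcal M]$ for all classes $\mathcal M$. The partition $\mathcal H$ is a *BB* if this holds whenever $X$ and $Y$ share a block.

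The second lemma is the first with $V$ and $P$ exchanged.

**Lemma 11.** *Let $X$ and $Y$ share a block of $\mathcal H$. Then $X\sim^{\mathrm b}_{\mathcal H}Y$ if and only if $\partial\Phi/\partial P_X=\partial\Phi/\partial P_Y$ at all $(V,P)$ with $V\in E_{\mathcal H}$.*

**Theorem 12 (Backward lumping).** *The BBs are precisely the exactly fluid lumpable partitions.*

**Example 13.** In Example 1 we have $\partial\Phi/\partial P_A-\partial\Phi/\partial P_B=3(V_B-V_A)$. Hence $\{\{A,B\},\{C\},\{D\}\}$ is a BB.

## 4 Reduced Networks up to CRN Bisimulations

Both quotients of [4] have species set $\mu(S)$. Each is built by listing new reactions, with repetitions, and then *fusing* those with equal reactants and equal products by adding their rates. Fusing does not change the vector field. We regard the vector field $\hat F$ of a quotient as a map on $\mathbb R^S$ that ignores the coordinates outside $\mu(S)$ and has zero components there.

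**Definition 14 (Forward reduction [4]).** For each $\rho\xrightarrow{\alpha}\pi\in R$ with $\rho=\mu\rho$, list $\rho\xrightarrow{\alpha}\mu\pi$. Then fuse.

**Theorem 15 (Forward quotient).** *If $\mathcal H$ is an FB, its forward reduction satisfies $\mu F(V)=\hat F(\mu V)$ for all $V$. Thus the block sums $W=\mu V$ of any solution satisfy $\dot W=\hat F(W)$. The reduction is computable in $O(|R||S|\log|R|)$ steps.*

**Definition 16 (Backward reduction [4]).** For each $\rho\xrightarrow{\alpha}\pi\in R$, let $\tilde\pi$ agree with $\pi$ on $\mu(S)$ and with $\rho$ elsewhere, and list $\mu\rho\xrightarrow{\alpha}\mu\tilde\pi$. Then fuse.

**Theorem 17 (Backward quotient).** *If $\mathcal H$ is a BB, its backward reduction satisfies $\hat F_X(V)=F_X(V)$ for all $X\in\mu(S)$ and $V\in E_{\mathcal H}$. The reduction is computable in $O(|R||S|\log|R|)$ steps.*

**Example 18.** For the FB of Example 8, forward reduction deletes $D$ and its reaction. For the BB of Example 13, backward reduction gives
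$$2A\xrightarrow{1}A+C,\qquad C\xrightarrow{2}A,\qquad D\xrightarrow{2}A,\qquad A\xrightarrow{3}\emptyset,\qquad A\xrightarrow{3}A .$$

## 5 Partition Refinement for CRN Bisimulations

Fix $\chi\in\{\mathrm f,\mathrm b\}$, and let "bisimulation" mean FB or BB accordingly.

**Algorithm 1 ([4]).** The input is a CRN $(S,R)$ and a partition $\mathcal G$ of $S$.

1. Set $\mathcal H:=\mathcal G$.
2. Obtain $\mathcal H'$ by splitting each block of $\mathcal H$ into its $\sim^\chi_{\mathcal H}$-classes.
3. If $\mathcal H'=\mathcal H$, return $\mathcal H$. Otherwise set $\mathcal H:=\mathcal H'$ and go to step 2.

The *join* of a family of partitions is the finest partition that they all refine. As a relation, it is the transitive closure of their union.

**Theorem 19 (Correctness).** *Algorithm 1 returns the coarsest bisimulation refining $\mathcal G$, which therefore exists. Every join of bisimulations is a bisimulation. If each reaction has at most $k$ distinct reactant species, where $1\le k\le|S|$, the algorithm can be run in $O\bigl(k^2|R||S|^2\log(|R||S|)\bigr)$ steps.*

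For every $k$ this is within the bound $O(|R|^2|S|^5)$ proved in [4] for reactions with at most two reactants.

## 6 Evaluation

The table compares the appendix below with that of [4].

| Result | Proof in [4] | Proof here |
|---|---|---|
| Forward lumping | A symmetry property, then regrouping of gain and loss terms, separately for unary and binary reactions | $\Phi$ is constant along a segment |
| Forward quotient | A second calculation, for reactants $X$, $2X$ and $X+Y$ | Evaluate $F$ at $\mu V$ |
| Backward lumping and quotient | Comparison of coefficients; substitution | Essentially the same |
| Coarsest bisimulations | Two closure proofs, three lemmas and an induction | One induction, using $E_{\mathcal H}\subseteq E_{\mathcal K}$ |
| Running time | Three lemmas and separate tests for FB and BB | One normal form for both |

The shortest alternative that we can assemble from later work starts from the Jacobian criterion, proved by Taylor expansion in [8, Proposition 1]. One specializes it to partitions and checks that an FB satisfies it. That check already takes the differentiation in Lemma 6. It yields only an implication, since the Jacobian does not determine the FBs, so the existence and computation of the coarsest FB still need their own argument. With $\Phi$, the same differentiation yields an equivalence. This one equivalence supplies the lumping theorem, the invariant of the algorithm and its splitting test.

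## 7 Conclusion

Forward and backward bisimulation impose the same condition on the two gradients of one polynomial. From this, the main result of [4] follows for reactions of any arity, using only elementary calculus, the Picard–Lindelöf theorem and sorting. The same description shows that forward bisimulation is lumpability together with preservation of the total reaction rate.

## References

[1] G. Bacci, G. Bacci, K. G. Larsen, M. Tribastone, M. Tschaikowski, and A. Vandin. Efficient local computation of differential bisimulations via coupling and up-to methods. In *LICS*, 2021. arXiv:2104.13160.

[2] S. Blom and S. Orzan. A distributed algorithm for strong bisimulation reduction of state spaces. *Int. J. Softw. Tools Technol. Transf.*, 7(1):74–86, 2005.

[3] F. Camporesi, J. Feret, H. Koeppl, and T. Petrov. Combining model reductions. *Electr. Notes Theor. Comput. Sci.*, 265:73–96, 2010.

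[4] L. Cardelli, M. Tribastone, M. Tschaikowski, and A. Vandin. Forward and backward bisimulations for chemical reaction networks. In *CONCUR*, volume 42 of *LIPIcs*, pages 226–239, 2015. arXiv:1507.00163.

[5] L. Cardelli, M. Tribastone, M. Tschaikowski, and A. Vandin. Efficient syntax-driven lumping of differential equations. In *TACAS*, 2016.

[6] L. Cardelli, M. Tribastone, M. Tschaikowski, and A. Vandin. Symbolic computation of differential equivalences. In *POPL*, 2016.

[7] L. Cardelli, M. Tribastone, M. Tschaikowski, and A. Vandin. Maximal aggregation of polynomial dynamical systems. *PNAS*, 114(38):10029–10034, 2017.

[8] J. Eilertsen, V. G. Romanovski, S. Schnell, and S. Walcher. Lumping of reaction networks: Generic and critical parameters. arXiv:2606.28895, 2026.

[9] M. I. Freidlin and A. D. Wentzell. *Random Perturbations of Dynamical Systems*. Springer, 1984.

[10] G. Li and H. Rabitz. A general analysis of exact lumping in chemical kinetics. *Chemical Engineering Science*, 44(6):1413–1430, 1989.

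[11] J. M. Neuberger, N. Sieben, and J. W. Swift. Invariant synchrony subspaces of sets of matrices. arXiv:1908.05797, 2019.

[12] A. Ovchinnikov, I. Pérez Verona, G. Pogudin, and M. Tribastone. CLUE: Exact maximal reduction of kinetic models by constrained lumping of differential equations. *Bioinformatics*, 2021. arXiv:2004.11961.

## Appendix

### A.1 Forward CRN Bisimulation

**Proof of Lemma 6.** Only reactions whose reactants have the form $X+\rho$ contribute to $\partial\Phi/\partial V_X$, and $\partial V^{X+\rho}/\partial V_X=(\rho_X+1)V^\rho$. For $P=\sum_{H\in\mathcal H}p_H\mathbf 1_H$ we have $\langle P,\pi\rangle=\sum_Hp_H\pi_H$. Hence
$$\frac{\partial\Phi}{\partial V_X}=\sum_{\rho}V^\rho\Bigl(\bigl(1-P_X-\langle P,\rho\rangle\bigr)\,\mathbf{crr}[X,\rho]+\sum_{H\in\mathcal H}p_H\,\mathbf{pr}[X,\rho,H]\Bigr).$$
Since $P_X=P_Y$, the relation $X\sim^{\mathrm f}_{\mathcal H}Y$ makes the derivatives for $X$ and $Y$ equal. Conversely, if they are equal, compare the coefficients of $V^\rho$. Taking $P=0$ gives equality of the $\mathbf{crr}$ values. Taking $P=\mathbf 1_H$ then gives equality of the $\mathbf{pr}$ values. ∎

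**Proof of Theorem 7.** Fix $P\in E_{\mathcal H}$. By Lemma 6, the gradient of $\Phi(\cdot,P)$ lies in $E_{\mathcal H}$ at every point. By (1) it is orthogonal to $V-\mu V$, so $\Phi(\cdot,P)$ is constant on the segment from $V$ to $\mu V$:
$$\Phi(V,P)=\Phi(\mu V,P).\tag{2}$$
Subtracting the case $P=0$ from the case $P=\mathbf 1_H$ gives $F_H(V)=F_H(\mu V)$ for every block $H$. This says that $\mu F(V)=\mu F(\mu V)$. Each entry of $\mu V$ is a block sum or zero, so $F_H(\mu V)$ is a polynomial in the block sums. ∎

**Proof of Remark 9.** For an FB, (2) at $P=0$ reads $a(V)=a(\mu V)$. Conversely, suppose that $a$ and all $F_H$ are polynomials in the block sums. Then so is $\Phi(\cdot,P)=a+\sum_Hp_HF_H$ for each $P=\sum_Hp_H\mathbf 1_H$. By the chain rule its partial derivatives agree within blocks, and Lemma 6 applies. ∎

**Proof of Theorem 15.** The vector $W=\mu V$ vanishes outside $\mu(S)$, so $W^\rho=0$ unless $\rho=\mu\rho$. By Theorem 7,
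$$\mu F(V)=\mu F(W)=\sum_{\rho\xrightarrow{\alpha}\pi\in R,\ \rho=\mu\rho}\alpha W^\rho(\mu\pi-\rho)=\hat F(W).$$
Store multisets as arrays of length $|S|$. Listing the new reactions takes $O(|R||S|)$ steps, and fusing them by sorting takes $O(|R||S|\log|R|)$. ∎

### A.2 Backward CRN Bisimulation

**Proof of Theorem 3.** If $F(E_{\mathcal H})\subseteq E_{\mathcal H}$, the ODE can be solved locally inside $E_{\mathcal H}$ from any of its points. By uniqueness, the set of times at which a given solution lies in $E_{\mathcal H}$ is open in the interval of existence. It is also closed and contains $0$, so it is the whole interval. Conversely, if solutions stay in $E_{\mathcal H}$, then $F(V(0))=\dot V(0)\in E_{\mathcal H}$ for every nonnegative $V(0)\in E_{\mathcal H}$. ∎

**Proof of Lemma 11.** Write $\mu\mathcal M$ for the common value of $\mu\rho$ on a class $\mathcal M$. For $V\in E_{\mathcal H}$, (1) gives
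$$\frac{\partial\Phi}{\partial P_X}=F_X(V)=\sum_{\mathcal M}\mathbf{fr}[X,\mathcal M]\,V^{\mu\mathcal M}.$$
The $V^{\mu\mathcal M}$ are distinct monomials in the free coordinates $(V_Z)_{Z\in\mu(S)}$ of $E_{\mathcal H}$. So the derivatives for $X$ and $Y$ agree on $E_{\mathcal H}$ if and only if their coefficients agree. ∎

**Proof of Theorem 12.** Since $\nabla_P\Phi=F$, Lemma 11 says that $\mathcal H$ is a BB if and only if $F(E_{\mathcal H})\subseteq E_{\mathcal H}$. ∎

**Proof of Theorem 17.** The vector $\tilde\pi-\rho$ vanishes outside $\mu(S)$, so it is fixed by $\mu$. For $V\in E_{\mathcal H}$, (1) therefore gives
$$\hat F(V)=\sum_{\rho\xrightarrow{\alpha}\pi\in R}\alpha V^{\mu\rho}(\mu\tilde\pi-\mu\rho)=\sum_{\rho\xrightarrow{\alpha}\pi\in R}\alpha V^\rho(\tilde\pi-\rho).$$
This agrees with $F(V)$ on $\mu(S)$, because $\tilde\pi$ agrees with $\pi$ there. The cost is counted as for Theorem 15. ∎

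### A.3 Partition Refinement

**Proof of Theorem 19.** *Correctness.* Every round except the last increases the number of blocks, so there are at most $|S|$ rounds. The output refines $\mathcal G$, and the stopping test says that it is a bisimulation.

Let $\mathcal K$ be a bisimulation refining the current partition $\mathcal H$, and let $X,Y$ share a block of $\mathcal K$. By Lemma 6 (respectively, Lemma 11), their derivatives agree whenever $P$ (respectively, $V$) lies in $E_{\mathcal K}$. Since $E_{\mathcal H}\subseteq E_{\mathcal K}$, the same lemma gives $X\sim^\chi_{\mathcal H}Y$. Thus $\mathcal K$ refines $\mathcal H'$. By induction, every bisimulation that refines $\mathcal G$ refines the output.

*Joins.* Let $\mathcal G$ be the join of a family of bisimulations. Every member refines the output, hence so does $\mathcal G$. The output also refines $\mathcal G$, so it equals $\mathcal G$, which is therefore a bisimulation.

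*Running time.* Define the *signature* of a species $X$ to be

- $\partial\Phi/\partial V_X$ with each $P_Z$ renamed to $P_{\mu(Z)}$, if $\chi=\mathrm f$;
- $\partial\Phi/\partial P_X$ with each $V_Z$ renamed to $V_{\mu(Z)}$, if $\chi=\mathrm b$.

By the two lemmas, species in a block stay together exactly when their signatures are equal polynomials.

The polynomial $\Phi$ has at most $|R|(|S|+1)$ terms, each involving at most $k$ of the variables $V_Z$ and at most one of the $P_Z$. So all signatures together have at most $N=k|R|(|S|+1)$ terms. Store each term as a coefficient and $O(k)$ variable–exponent pairs. To bring the signatures to normal form, sort and combine the variables in each term, sort and combine the terms, and delete zero terms. This takes $O(kN\log N)$ steps.

Now merge-sort the species lexicographically by block and signature. Each comparison costs at most a constant times the length of the key that the merge outputs. Hence each of the $O(\log|S|)$ levels costs $O(kN)$, as does a final scan that reads off $\mathcal H'$. A round thus takes $O(kN\log N)=O\bigl(k^2|R||S|\log(|R||S|)\bigr)$ steps, and there are at most $|S|$ rounds. ∎
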